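# Bin Packing with total overflow $O((\log\log OPT)^3)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gilmore–Gomory relaxation of bin packing has additive integrality gap $O(\log OPT)$, and the gap was recently shown to be unbounded. We measure the error of the relaxation by volume instead of by extra bins. Every instance, with arbitrary real sizes, can be distributed over $\lceil OPT_f\rceil$ bins so that the overflows of all bins sum to $O((\log\log OPT_f)^3)$. The best known additive gap gives only $O(\log OPT_f)$ here. As a consequence, the optimum of extensible bin packing can be estimated in polynomial time within an additive $O((\log\log n)^3)$. The proof, which is not constructive, rounds by partial colorings and then cancels the rounding errors by sliding item boundaries.

## 1 Introduction

In bin packing, items of sizes $s_1,\dots,s_n\in(0,1]$ must be placed into as few unit bins as possible. The strongest known guarantees use the Gilmore–Gomory relaxation [GG61]
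$$OPT_f=\min\{\mathbf 1^Tx \mid Ax=\mathbf 1,\ x\ge \mathbf 0\},$$
whose columns are the *patterns* $p\in\mathbb Z_{\ge0}^n$ with $s^Tp\le1$. After the asymptotic scheme of Fernandez de la Vega and Lueker [FL81], Karmarkar and Karp [KK82] rounded this LP with $O(\log^2OPT_f)$ extra bins. Rothvoß [Rot13] brought in discrepancy theory and reached $O(\log OPT_f\cdot\log\log OPT_f)$. Hoberg and Rothvoß [HR17] reached $O(\log OPT_f)$.

It was long conjectured that a constant number of extra bins suffices [ST97]. This was disproved in [OAI26], and Doron-Arad [Dor26] gave a lower bound of $\Omega(\log^*OPT)$ for 3-Partition instances.

These bounds charge a whole new bin even when an item fails to fit by a tiny amount. We ask by *how much* the items fail to fit. The *total overflow* of an assignment with loads $w_1,\dots,w_m$ is $\sum_i\max\{w_i-1,0\}$. It is the total amount by which the items must shrink to make the assignment feasible. Minimizing it for a given $m$ is, up to adding $m$, the *extensible bin packing* problem.

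Emptying the extra bins of [HR17] into one bin gives overflow $O(\log OPT_f)$ with $\lceil OPT_f\rceil$ bins, and we know of no better published bound. Rounding within the support of $x$ is a discrepancy problem for permutations [EPR13]. Overflow depends on the average discrepancy rather than the maximum, but the root-mean-square discrepancy of a constant number of permutations can still be of order $\sqrt{\log n}$ [Fra18]. To get far below this, we use an operation that depends on the sizes being numbers, and not only on their order:

> *Sliding:* Enlarge one slot of a bin by $r$ and shrink another slot of the same bin by $r$.

## 2 Outline of the technique

### Triples

Lay the items of each pattern side by side, and record an item of size $s$ starting at $u$ as the triple $(u,s,-u-s)$. It suffices to find an integral collection of zero-sum triples whose three coordinate distributions are close to the fractional ones in transportation distance. Repeatedly halving the number of fractional triples loses $O(1)$ at each of $\log n$ length scales.

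### The sliding

A slide can remove an error in one coordinate, but it creates an equally large error in another. We therefore slide at a fixed rate at every scale, whether or not this is needed, and adapt only the directions to the errors. The side effects then become predictable, and their sum over all scales is a singular integral. Its cost is the logarithm of the density of the slots involved, regardless of the number of scales.

### The rounding procedure

If this density is $2^{\Theta(h)}$, we can afford to slide only at a rate of about $1/h$. In that case one coordinate is crowded into a set of tiny measure, so few constraints control it. For the other two coordinates we give a coloring that passes $h$ scales with constant error. The rate of errors thus matches the rate of repair. Different positions need different values of $h$, so the colorings are arranged in nested phases.

### Contribution

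Throughout, $O((\log\log n)^3)$ means $O(1)$ for small $n$.

**Theorem 1.** *The items of any bin packing instance can be assigned to $\lceil OPT_f\rceil$ bins with total overflow $O((\log\log OPT_f)^3)$.*

**Corollary 2.** *Given $n$ items and $m$ bins, the minimum total overflow can be computed in polynomial time up to an additive $O((\log\log n)^3)$.*

Theorem 1 does not improve the $O(\log OPT_f)$ bound on extra bins when no overflow is allowed. It is also an existence statement: Corollary 2 estimates the optimum but does not find an assignment.

## 3 Related work

Extensible bin packing was introduced by Dell'Olmo, Kellerer, Speranza and Tuza [DKST98]. Coffman and Lueker [CL06] gave a fully polynomial asymptotic approximation scheme.

Our triples are the arcs of the arc-flow formulation [Val99]. Doron-Arad [Dor26] uses the same representation to reduce bin packing to 3-Partition.

We borrow several other tools:

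- halving by basic solutions [BF81, KK82];
- Beck's pigeonhole method for partial colorings [Bec81];
- bitwise rounding [LSV86];
- the pairing argument for two permutations [Spe87];
- recursive decomposition into expanders [KVV04].

Splitting a graph into short cycles that can be signed separately is familiar from [CGP+18]. Reserving flexible pieces for a final repair is the idea of the absorption method [RRS06].

## 4 Preliminaries

A *triple* is a point $(a_1,a_2,a_3)\in\mathbb R^3$ with $a_1+a_2+a_3=0$. We work on three disjoint copies of $\mathbb R$, called *rails*, and regard $a_k$ as a *slot* on rail $k$.

For a finitely supported weight vector $z$ on triples and a point $t$ on rail $k$, let $F_z(t)$ be the weight of the triples with $a_k\le t$. We call $F_z$ the *profile* of $z$. Norms, Lebesgue measure $|\cdot|$ and total variation $\mathrm{TV}$ are taken over all three rails.

**Theorem 3.** *Let $x\ge0$ have integral total weight and be supported on $n$ triples in $[-1,1)^3$. Then there is an integral $y\ge0$ on triples, with the same total weight, such that $\|F_{y-x}\|_1=O((\log\log n)^3)$.*

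We first derive the main results from this. Recall that matching two equally large multisets of reals in sorted order costs exactly the $L^1$ distance between their counting functions.

**Lemma 4.** *Let $x\ge0$ satisfy $Ax=\mathbf 1$ and $\mathbf 1^Tx=m\in\mathbb N$, with the empty pattern allowed. Suppose the patterns in its support contain $N$ items in total. Choose $\ell_1,\dots,\ell_m\in[0,1]$ whose counting function is within $1$ of $t\mapsto\sum_{p:s^Tp\le t}x_p$. Then the items can be assigned to $m$ bins with loads satisfying $\sum_i|w_i-\ell_i|=O((\log\log N)^3)$.*

*Proof.* For each pattern $p$ with partial sums $0=u_0<u_1<\cdots$, put weight $x_p$ on every triple $(u_{k-1},u_k-u_{k-1},-u_k)$. Apply Theorem 3 after scaling by $1/2$. We obtain one triple $(u,s,-v)$ per item, with error $\Delta=O((\log\log N)^3)$.

In the fractional solution, the start points together with the pattern sizes form the same measure as the end points together with weight $m$ at $0$. Hence the values $v$ and $m$ zeros can be matched to the values $u$ and the $\ell_i$ at cost at most $\Delta+1$.

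This matching links the triples into $m$ paths, each running from a zero to some $\ell_i$, and some cycles. Up to the matching cost incurred along it, the values $s$ sum to $\ell_i$ on a path and to $0$ on a cycle. Make each path a bin and add all cycles to the first bin. Finally, match the values $s$ to the items at cost at most $\Delta$. ∎

*Proof of Theorem 1.* Let $m=\lceil OPT_f\rceil$ and set aside the items smaller than $1/m$. At most $m^2$ items remain. A basic optimal solution for them, padded with the empty pattern, has $N\le m^3$. Apply Lemma 4.

Then add each small item to a bin of load below $1$. Such a bin exists because the total size is at most $m$. This adds at most $1/m$ to the overflow of each bin. ∎

*Proof of Corollary 2.* Round the sizes down to multiples of $1/n$ and discard the zeros. This changes the optimum by at most $1$. If the total size is at least $2m$, list scheduling fills every bin and is optimal.

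Otherwise some optimal solution has all loads at most $3$, since moving an item between two loads that differ by more than $1$ does no harm. Minimize $\sum_px_p\max\{s^Tp-1,0\}$ over patterns of size at most $3$, subject to $Ax=\mathbf 1$ and $\mathbf 1^Tx=m$. In arc-flow form, on the nodes $0,1/n,\dots,3$, this relaxation has polynomial size. The cost is $1$-Lipschitz in each load, so Lemma 4, scaled by $3$ and applied to a basic solution, bounds its gap. ∎

### Notation

Let $L$ be the least power of two that exceeds both $\log_2n$ and a large absolute constant, and let $\lambda=\log_2L$. We call a quantity *negligible* if it is $O(L^{-2})$.

Let $\Omega$ consist of $[-1,1)$ on each rail. A *cell of level $j$* is a half-open dyadic interval of length $2^{-j}$, so $\Omega$ contains $6\cdot2^j$ of them. Put
$$\psi_r=\tfrac1r\big(1_{[-r,0)}-1_{[0,r)}\big).$$

### Three tools

**Lemma 5 (Halving).** *Let $x$ have $N$ fractional entries, with slots in $\Omega$. Let $j\ge0$, and fix at most $2^j$ linear functionals. Then there is $x'$ with $\lfloor x\rfloor\le x'\le\lceil x\rceil$ and at most $28\cdot2^j$ fractional entries that preserves the functionals and the weight in every level-$j$ cell. Moreover $|F_{x'-x}|=O(\log(2+N/2^j))$.*

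*Proof.* In each cell, cut the fractional slots into consecutive groups of $12$ and one smaller group. Move to a vertex of the polytope given by the bounds on $x'$, the group sums and the functionals. If $N\ge28\cdot2^j$, there are at most $N/4+7\cdot2^j\le N/2$ equations, so $N$ halves. The profile changes by at most $12$. Repeat. ∎

**Lemma 6 (Pigeonhole).** *Given at most $2^L$ vectors $v_i\in\mathbb R^q$ with entries bounded by $2^{2L}$, there are $\chi_i\in\{0,\pm1\}$, all but $O(qL)$ of them nonzero, with $\|\sum_i\chi_iv_i\|_\infty\le2^{-3L}$.*

*Proof.* Take $CqL$ unsigned vectors, for a large constant $C$. Two of their subset sums agree within $2^{-4L}$ in every coordinate. Sign the symmetric difference accordingly, and repeat. ∎

A partial coloring *respects* a linear functional if the functional has absolute value at most $2^{-3L}$ on it. An integer-valued functional then vanishes.

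**Lemma 7 (Sum over scales).** *Let $\nu$ be a measure of mass $\mu$ on $\Omega$ that gives mass at most $K2^{-k}$ to every level-$k$ cell, where $K\ge1$. For any $I\subseteq\{0,\dots,k\}$,*
$$\Big\|\sum_{i\in I}\psi_{2^{-i}}*\nu\Big\|_1=O\big(\mu\log(20K/\mu)\big).$$

*Proof.* Average $\nu$ over the level-$k$ cells to get a density $f\le K$. This changes the sum by at most $\sum_i4\cdot2^{i-k}\mu=O(\mu)$.

The kernel $\Psi=\sum_{i\in I}\psi_{2^{-i}}$ has a uniformly bounded Fourier transform, because $|\hat\psi_r(\xi)|=O(\min\{|r\xi|,1/|r\xi|\})$. It also satisfies
$$\int_{|u|>2|v|}|\Psi(u-v)-\Psi(u)|\,du=O(1),$$
because $\psi_r$ contributes nothing if $r<|v|$ and at most $4|v|/r$ otherwise.

By the Calderón–Zygmund theorem [Gra14, Theorem 5.3.3], convolution with a kernel having these two properties has norm $O(1/(p-1))$ on $L^p$ for $1<p\le2$. Our functions have bounded support, so
$$\|\Psi*f\|_1=O\big(\mu(K/\mu)^{1-1/p}/(p-1)\big).$$
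Take $p-1=1/\ln(20K/\mu)$. ∎

## 5 Operations on integral solutions

In this section $x$ is supported on a set $X$ of at most $2^L$ triples with slots in $\Omega$, and $x_p\ge1/L$ for all $p\in X$. We reserve some integral triples and determine which errors they can repair.

### 5.1 Phases and helpers

Let $h_0$ be the least power of two that is at least $100\lambda$. The *classes* are $h=h_0,2h_0,\dots,L$. A *phase* is a pair $(h,j)$ with $j\in\{h,2h,\dots,L\}$. The phases form a binary tree with fewer than $L$ nodes, in which $(h,j)$ has the children $(h/2,j)$ and $(h/2,j-h/2)$. For a phase $(h,j)$ write
$$j^*=j-30h,\qquad M_h=2^{120h}.$$
An ancestor $(h',j')$ has $j'\le j+h'-h$, and hence $j'^*\le j^*$.

**Families.** For each phase $(h,j)$, scan $X$ once. Select a triple if each of its three level-$j$ cells holds fewer than $M_hL^{12}$ selected slots and at least one holds fewer than $L^{12}$. The selected set $E_{h,j}$ has at most $6L^{12}2^j$ triples. Let $H_{h,j}$ be the union of the *crowded* cells, those that reach $M_hL^{12}$ slots. Then $|H_{h,j}|\le18/M_h$.

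Next we prune. While some cell of a level $i\in[0,j]$ holds at least one but fewer than $L^72^{j-i}$ selected slots, delete the triples owning these slots. The surviving triples form the *family* $\mathcal F_{h,j}$.

Only $O(L^82^j)$ triples are deleted. So the union $Z_{h,j}$ of the level-$j$ cells that held at least $L^{12}$ slots and lost them all has measure $O(L^{-4})$. Let $Z$ be the union of all sets $Z_{h,j}$ and $H_{h,j}$. Then $|Z|=O(L^{-3})$.

**Territories.** For $t\in\Omega$, let $d_h(t)$ be the largest positive multiple $i$ of $h$ such that the level-$i$ cell of $t$ holds a slot of some $\mathcal F_{h,j}$ with $j\ge i$. If there is none, let $d_h(t)=0$. Put $D_h=\max_{h'\le h}d_{h'}$ and $D_{h_0/2}=-\infty$.

Let $U_{h_0,j}=\Omega$. For $h>h_0$, let
$$U_{h,j}=\{t\in\Omega: D_{h/2}(t)<j^*\}\setminus Z_{h/2,j^*},$$
which is empty if $j^*\le0$. The *territory* $Y_{h,j}$ is $U_{h,j}$ minus the sets $U$ of all proper ancestors. Along any path from the root to a leaf, the territories partition $\Omega$. Finally, put
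$$W_{h,j}=\{t\in\Omega: D_{h/2}(t)<j^*,\ D_h(t)\ge j-60h\}.$$
For $j^*>0$, the sets $U_{h,j}$, $Y_{h,j}$ and $W_{h,j}$ are unions of level-$j^*$ cells.

**Lemma 8.**

- *(a) If $h>h_0$ and $p\in X\setminus E_{h/2,j^*}$ has a slot in $U_{h,j}$, then $p$ has a slot in $H_{h/2,j^*}$.*
- *(b) $Y_{h,j}\subseteq W_{h,j}\cup Z$.*

*Proof.* (a) Otherwise $p$ was rejected because each of its cells held at least $L^{12}$ slots. Such a cell lies in $Z_{h/2,j^*}$ or has $d_{h/2}\ge j^*$, so it misses $U_{h,j}$.

(b) A point of $Y_{h,j}$ lies outside the set $U_{2h,j'}$ of the parent phase. So it lies in $Z$ or has $D_h\ge j'-60h\ge j-60h$. ∎

**Helpers.** For each family $\mathcal F_{h,j}$, take weight $L^{-2}$ out of $x$ on each of its triples. Apply Lemma 5 at level $j$ to this vector, with functionals that will be specified in Section 6.3. The triples that reach weight $1$ become *helpers of class $h$*. The remaining fractional weight is returned to $x$. Helpers from different families count as distinct.

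**Lemma 9.** *For each class $h$, one can assign a helper $\beta_h(t)$ to every $t$ with $d_h(t)>0$, apart from a set of measure $O(L^{-3})$, so that:*

- *(a) $\beta_h(t)$ has a slot $a(t)$ in the cell of level $d_h(t)$ containing $t$.*
- *(b) For every $k$ and every level-$k$ cell, the points $t$ with $d_h(t)\ge k$ whose helper has a slot in that cell have measure at most $M_h^32^{-k}$.*

*Proof.* Consider the points with $d_h(t)=i$ in a level-$i$ cell $Q$. Choose a family $\mathcal F_{h,j}$ with $j\ge i$ that has a slot in $Q$. By the pruning, it has at least $L^72^{j-i}$ slots there. Distribute the points over the level-$j$ cells $P\subseteq Q$ in proportion to their numbers $n(P)$ of slots of this family. Assign the share of $P$ to one helper of the family with a slot in $P$.

Summed over all $i$, the cell $P$ receives measure at most $2^{-j}n(P)/L^6$. Lemma 5 preserves cell weights, so the cells without a helper have $\sum n(P)=O(L^22^j)$. Thus each family leaves measure $O(L^{-4})$ unassigned.

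Each helper receives measure at most $3M_hL^62^{-j}$, and each level-$j$ cell holds slots of at most $M_hL^{12}$ helpers of the family. Summing over the families with $j\ge k$ gives (b). ∎

**Stock.** Fix $h>h_0$. Call $t$ *bad* if one of the following holds:

- $t\in Z$;
- $t$ was left unassigned in Lemma 9;
- $\beta_h(t)\in E_{h/2,j^*}$ for some phase $(h,j)$ with $j^*>0$ and $d_h(t)\ge j+400h$.

By Lemma 9(b) and the bound on the size of $E_{h/2,j^*}$, the bad points have measure $O(L^{-3})$. Define the *stock*
$$S_{h,j}=\{t\in\Omega\text{ not bad}: D_{h/2}(t)<j^*,\ D_h(t)\ge j+400h\}.$$
On this set $D_h=d_h$. For a fixed $t$, the values $j$ with $t\in S_{h,j}$ are consecutive multiples of $h$.

Take the smallest such $j$. By Lemma 8(a), the helper $\beta_h(t)$ has a slot $c(t)\in H_{h/2,j^*}$. This slot is not $a(t)$, since $t\notin Z$. Consequently, for every $j$ and every $t\in S_{h,j}$,
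$$c(t)\in H^*_{h,j}:=\bigcup_{i\le j^*}H_{h/2,i},\qquad |H^*_{h,j}|\le18L\,2^{-60h}.\tag{1}$$

**Tests.** Each phase with $j^*>0$ has at most $6\cdot2^{j^*}$ *tests*, which are linear functionals of a function $g$.

- For $h=h_0$, they are the integrals of $g$ over the level-$j^*$ cells of $\Omega$.
- For $h>h_0$, let $\bar g$ be the average of $g$ over the cells of level $j+h/4$. Each cell $P\subseteq H^*_{h,j}$ of level $j+2h$ gives the test $\int_{S_P}\bar g$, where $S_P=\{t\in S_{h,j}:c(t)\in P\}$.

The tests of $(h,j)$ involve only helpers from families of level greater than $j$.

Call $g$ *admissible* for $(h,j)$ if:

1. it is supported on $Y_{h,j}$, and $\mathrm{TV}(g)\le L^{13}2^j$;
2. $g=g'+g''$, where $|g'|=O(\lambda^2)$ and $\|g''\|_1$ is negligible, with $g''=0$ if $h=h_0$;
3. the absolute values of its tests have a negligible sum.

From now on, $B=C\lambda^2$ for a sufficiently large constant $C$.

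### 5.2 Shifting

**Lemma 10.** *Let $h>h_0$, and let $g_j$ be admissible for $(h,j)$ whenever $j^*>0$. Then the helpers of class $h$ can be replaced, one for one, by other triples so that the change $F$ of the profile satisfies $\|F+\sum_jg_j\|_1=O(\lambda^2)$.*

*Proof.* Process the phases in increasing order of $j$. Each phase passes a noise function $N_j$ to the next, and the first phase receives $0$. Let $e_j=g_j+N_{j-h}$, and let $\theta_j$ be $\bar e_j$ truncated to $[-B,B]$.

For each of the $h/2$ lengths $r=2^{-i}$ with $j+h/2<i\le j+h$, sample an independent Poisson process on $S_{h,j}$ of intensity $2B/(hr)$. At a sampled point $t$, let $\sigma=1$ with probability $(B+\theta_j(t))/(2B)$, and $\sigma=-1$ otherwise. In the helper $\beta_h(t)$, shift $a(t)$ by $\sigma r$ and $c(t)$ by $-\sigma r$. For now, we add up the effects of the shifts as if all their helpers were distinct.

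Given the earlier phases, the expected change of the profile is
$$\sum_r\int_{S_{h,j}}\Big[\tfrac Bh\big(\psi_r(\cdot-a)+\psi_r(\cdot-c)\big)-\tfrac{\theta_j(t)}{hr}1_{[a-r,a+r)}+\tfrac{\theta_j(t)}{hr}1_{[c-r,c+r)}\Big]dt,\tag{2}$$
where $a=a(t)$ and $c=c(t)$. Let $N_j$ be the deviation from the expectation caused by the slots $a(t)$.

The deviation caused by the slots $c(t)$ has integrated variance $O(B)$ and is supported within $2^{-j}$ of $H^*_{h,j}$. By (1) and Cauchy–Schwarz, its expected norm is negligible.

*The function $\theta_j$ approximates $e_j$.* We have $\mathbb E\,\mathrm{TV}(N_{j-h})=O(B2^j)$, so $\mathbb E\|e_j-\bar e_j\|_1$ is negligible. At each point, $N_{j-h}$ is a centered Poisson sum of terms $\pm1$ with total intensity at most $4B$. Bernstein's inequality gives $\mathbb E(|N_{j-h}|-B/2)^+\le e^{-\Omega(B)}$, and by convexity the same holds for its cell averages. Since $|g_j'|\le B/2$, the quantity $\mathbb E\|e_j-\theta_j\|_1$ is negligible.

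*The middle term of (2) cancels $\theta_j$.* Replacing $a(t)$ by $t$ has negligible cost, by Lemma 9(a). The term then equals minus the mean over $r$ of the moving averages of $\theta_j1_{S_{h,j}}$ with radius $r$. As $r\,\mathrm{TV}(\theta_j)=O(B2^{-h/4})$, its distance from $-\theta_j$ is at most $B\,|\mathrm{supp}\,\theta_j\setminus S_{h,j}|$ plus a negligible amount.

By Lemma 8(b), the support of $\theta_j$ lies in $Z\cup W_{h,j}$ together with the $O(2^{h-j})$-neighborhood of $W_{h,j-h}$. That neighborhood adds measure $O(2^{-30h})$. A point of $W_{h,j}\cup W_{h,j-h}$ that is neither bad nor in $S_{h,j}$ satisfies
$$j-61h\le D_h(t)<j+400h,$$
which holds for only $O(1)$ phases of class $h$. These distances therefore sum to $O(B)$.

*The last term of (2) is negligible.* Move each $c(t)$ to the left end of its cell of level $j+2h$, at negligible cost. The norm of the term is then at most $\sum_P|\int_{S_P}\theta_j|$. The sets $S_P$ are disjoint, so we may replace $\theta_j$ by $\bar g_j+\bar N_{j-h}$. The part from $g_j$ is negligible by admissibility.

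The shifts of the previous phase are shorter than $2^{h-j}$. Hence, for every fixed function $\varphi$,
$$\mathrm{Var}\Big(\int\varphi N_{j-h}\Big)=O\big(B2^{h-j}\|\varphi\|_2^2\big).$$
Apply this to the cell averages of $1_{S_P}$, and use Cauchy–Schwarz over the $O(2^{j^*})$ tests. The part from the noise has expectation $O(\sqrt{B2^{-29h}})$.

*The first term of (2) costs $O(B)$ over all phases together.* Group the points $t$ by the first and last $j$ with $t\in S_{h,j}$. There are at most $L^2$ groups, and their measures $\mu$ sum to at most $6$. By Lemma 9(b), Lemma 7 applies to each group with $K=M_h^3$, where $k$ is its last $j$ plus $400h$. The total is
$$\frac Bh\sum O\big(\mu\log(20M_h^3/\mu)\big)=\frac Bh\,O(h+\lambda)=O(B).$$

Finally, cancel all shifts whose helper was chosen more than once. By Lemma 9(b), each helper is chosen with total intensity at most $2^{-h}$, so the expected cost is $O(BL2^{-h})$. The expected total error is $O(B)$, and some outcome attains this bound. ∎

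### 5.3 Spreading

Helpers of the lowest class need not have a crowded slot. We use them in identical pairs.

**Lemma 11.** *Let $g_j$ be admissible for $(h_0,j)$ whenever $j^*>0$. Given two copies of every helper of class $h_0$, one can replace them, one for one, by other triples so that the change $F$ of the profile satisfies $\|F+\sum_jg_j\|_1=O(\lambda^3)$.*

*Proof.* Two copies of $(a,b,c)$ can be put into either of two states:
$$\begin{aligned}\text{state }0:&\quad(a,\ b+\tfrac r2,\ c-\tfrac r2),\quad(a,\ b-\tfrac r2,\ c+\tfrac r2),\\ \text{state }1:&\quad(a+r,\ b-\tfrac r2,\ c-\tfrac r2),\quad(a-r,\ b+\tfrac r2,\ c+\tfrac r2).\end{aligned}$$
Both change the profile by $\frac r2\psi_{r/2}(\cdot-b)+\frac r2\psi_{r/2}(\cdot-c)$. State $1$ also adds $r\psi_r(\cdot-a)$. Any of the three slots can play the role of $a$.

*Packets.* Let $R_i=\{t\in\Omega:d_{h_0}(t)\ge i\}$. A *packet of level $i$ and height $N$* is a function $g$ with antiderivative $J$ such that:

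- $|g|\le N$ and $\mathrm{TV}(g)\le L^{14}2^{i+30h_0}$;
- $|J|\le N2^{-i}$, and $J$ is supported within $2^{-i}$ of $R_{i-30h_0}$.

Restrict $g_j$ to $W_{h_0,j}$ and subtract its means on the level-$j^*$ cells. At negligible cost, this turns it into a packet of level $j^*$ and height $O(\lambda^2)$.

Let $\eta_r(t)=(r-|t|)^+/r^2$. Then $\eta_r'=\psi_r/r$ and
$$\eta_{2r}=\tfrac14\big(\eta_r(\cdot-r)+2\eta_r+\eta_r(\cdot+r)\big).$$
Telescoping $\eta_r*J$ over $r=2^{-k}$ and differentiating gives, for a packet of level $i$,
$$g=\sum_{k=i+1}^{i+31h_0}2^k\,\psi_{2^{-k}}*u^g_k+(\text{a function of negligible norm}).\tag{3}$$
Here $u^g_{i+1}=J$, and $u^g_k(t)=\frac14\big(2J(t)-J(t-r)-J(t+r)\big)$ for larger $k$. In both cases $|u_k^g|\le2Nr$. The remainder has norm at most $2^{-i-31h_0}\mathrm{TV}(g)$.

*Repair.* Process the levels $k>h_0$ in increasing order, with $r=2^{-k}$. Each level will create one new packet of height $O(\lambda)$. Let $u_k$ be the sum of $u_k^g$ over all packets. Only $O(1)$ initial packets and $O(\lambda)$ new ones contribute, so $|u_k|\le Br$.

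Let $S_k$ be the set of points in $R_{k+400h_0}$ that have a helper. Sample a Poisson process on $S_k$ of intensity $2BL^5/r$. With probability $1-o(1)$, every level $k$ has at most $L^62^k$ sampled points. We abort otherwise.

A sampled point $t$ proposes a state for its helper, with $a=a(t)$. It proposes state $1$ with probability $\frac12-u_k(t)/(2Br)$, and state $0$ otherwise. Give each proposal weight $L^{-5}$. The expected weighted change is
$$\int_{S_k}\Big[B\big(\psi_r(\cdot-a)+\psi_{r/2}(\cdot-b)+\psi_{r/2}(\cdot-c)\big)-\frac{u_k(t)}r\psi_r(\cdot-a)\Big]dt.\tag{4}$$
The deviation from (4) has expected norm $O(\sqrt{B/L^5})$, which is negligible.

For each rail of $t$ and each state, round the weights of the proposals by Lemma 5 at level $k-h_0$. Let $z$ be the change of weights, so $|F_z|=O(\lambda)$. The resulting change of the profile consists of functions
$$F_z(\cdot+\rho)-2F_z+F_z(\cdot-\rho),\qquad\rho\in\{r,r/2\}.$$
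Their antiderivatives are $O(\lambda r)$ and are supported within $r$ of the slots of the helpers used. These slots lie in $R_k$. So the functions add up to a packet of level $k$ and height $O(\lambda)$, as promised. Discard the remaining fractional proposals at cost $O(2^{-h_0})$, and carry out those of weight $1$.

*Cost.* Up to a negligible error, the last term of (4) cancels the level-$k$ terms of (3), except for the part of $u_k$ outside $S_k$. That part costs at most $2B\,|\mathrm{supp}\,u_k\setminus S_k|$.

For a packet of level $i\ge h_0$, the support of $u_k^g$ lies in $R_{k-61h_0}$, apart from a boundary strip of measure $O(2^{-h_0})$. Each point belongs to $R_{k-61h_0}\setminus R_{k+400h_0}$ for $O(h_0)$ values of $k$. These costs therefore total $O(Bh_0)$.

For the first term of (4), group the points by $d_{h_0}(t)$ and apply Lemmas 7 and 9(b) as before. The total is again $O(Bh_0)$.

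Finally, cancel all proposals whose helper was sampled more than once. Each helper is sampled with total intensity at most $2^{-h_0}$, so the expected cost is negligible. By Markov's inequality, some outcome that is not aborted has total error $O(Bh_0)=O(\lambda^3)$. ∎

## 6 The rounding

It remains to round $x$ so that the errors are admissible.

### 6.1 Finding a partial coloring

With only two slots per element, we can color almost everything at constant error, even under additional constraints.

**Lemma 12.** *Let $T\ge L^2$ and $N$ be powers of two with $T^{15}\le N\le2^L$. Consider at most $N$ edges, each with a left and a right endpoint in $\Omega$, and at most $LN/T^{15}$ linear functionals with coefficients at most $L^2$ in absolute value. Then there is a partial coloring that respects the functionals, leaves $O(N/T)$ edges uncolored, and satisfies the following on each side:*

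- *the colors of the endpoints in every cell of length $T^8/N$ sum to zero;*
- *the profile of the colored endpoints is a function bounded by $1$ plus a function of $L^1$ norm $O(1/T)$.*

*Proof.* On each side, cut the endpoints in each such cell into consecutive *blocks* of $T^8$ and one smaller block. The edges form a bipartite multigraph on at most $\nu=14N/T^8$ blocks.

*A reserve.* Reserve each edge with probability $1/T$. Use a Chernoff bound and a union bound over the at most $\nu^\nu$ partitions of the blocks. This yields a reserve of $O(N/T)$ edges with the following property: whenever at least $16T\nu\ln\nu$ edges cross a partition, at least a $1/(2T)$ fraction of them is reserved.

Start with all blocks in one part. Split a part $V$ whenever some $S\subseteq V$ with $|S|\le|V|/2$ sends fewer than $T^5|S|$ reserved edges to $V\setminus S$. Charging the smaller side shows that at most $T^5\nu\log_2\nu$ reserved edges are cut. So only $O(N/T)$ edges run between the final parts. Leave these uncolored.

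*Cycles and segments.* Consider the unreserved edges inside the parts. Remove a subset of a spanning forest, hence at most $\nu$ edges, to make all degrees even. In each block, link the first endpoint to the second, the third to the fourth, and so on. The edges now form even cycles, which we sign alternately.

Put $\ell=T^{13}$. Divide every cycle longer than $2\ell$ into windows of between $\ell$ and $2\ell$ edges. A window contains at least $\ell/2-1$ left links, and a block contains at most $T^8/2$. By Hall's theorem we can cut one left link in each window, all in distinct blocks. This gives at most $N/\ell$ *segments*, each of even length at most $4\ell$.

*Closing the segments.* Go through the segments. Whenever possible, join the two end blocks by a path of at most $T^4$ unused reserved edges. Sign this path alternately, so that the segment and the path together sum to zero in every block.

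Suppose that in the end $f_V$ reserved edges of a part $V$ are used. If $f_V>T^5|V|/8$, mark all blocks of $V$. Otherwise, mark a largest set $V_0$ with $|V_0|\le|V|/2$ that sends at most $T^5|V_0|/2$ unused reserved edges to the rest of $V$. Then $|V_0|\le2f_V/T^5\le|V|/4$.

In the second case, consider the graph of unused reserved edges on $V$. By the maximality of $V_0$, every $S\subseteq V\setminus V_0$ with $|S|\le|V|/4$ sends at least $T^5|S|/2$ edges to $V\setminus(S\cup V_0)$. By the bound on $f_V$, every $S$ with $|V|/4\le|S|\le|V|/2$ sends at least $T^5|S|/2$ edges to $V\setminus S$.

Degrees are at most $T^8$, so a ball around an unmarked block covers more than half of $V$ after $O(T^3L)$ steps. Any two unmarked blocks of $V$ are therefore within distance $T^4$.

It follows that every unclosed segment ends in a marked block. There are at most $8\sum_Vf_V/T^5\le8N/(\ell T)$ marked blocks, and each is the end of at most two segments. The unclosed segments thus contain $O(N/T)$ edges.

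*Signs.* The short cycles and the closed segments are disjoint signed sets of at most $5\ell$ edges. Choose their signs by Lemma 6. This leaves $O(L^2N\ell/T^{15})=O(N/T)$ further edges uncolored.

On each side, the intact links span disjoint intervals, so they contribute a function bounded by $1$. All other colored endpoints cancel in $O(T^4N/\ell)$ pairs inside blocks. These contribute norm $O(T^{12}/\ell)=O(1/T)$. ∎

### 6.2 Nesting the phases

**Lemma 13.** *Every $X'\subseteq X$ of even size has a coloring $\chi:X'\to\{\pm1\}$ with sum zero such that*
$$F_\chi=g+\sum_{(h,j):\,j^*>0}g_{h,j},$$
*where $\|g\|_1=O(\lambda)$ and each $g_{h,j}$ is admissible, with total variation $O(2^j)$.*

*Proof.* An *object* is a signed set of triples that will be colored as a unit. Each slot is *open* or *closed*. Initially every triple is an object with three open slots. We keep a list of functionals that every partial coloring must respect, and we run the root phase.

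A phase $(h,j)$ with $h>h_0$ proceeds as follows. If $j^*\le0$, only step 5 is carried out.

1. Consider each object that has three open slots, at least one of them in $Y_{h,j}$. It is a single triple. Freeze it if it belongs to $E_{h/2,j^*}$. Otherwise close one of its slots in $H_{h/2,j^*}$, which exists by Lemma 8(a). In each level-$j^*$ cell, cut the slots just closed into consecutive groups of $2^{30h}$ and one smaller group. Add the color sums of these groups to the list.
2. Close the remaining open slots in $Y_{h,j}$ of the unfrozen objects, and *charge* them to this phase. Let $g_{h,j}$ be their contribution to $F_\chi$, counting the triples colored before the phase ends. Add the tests of $g_{h,j}$ to the list.
3. Split the objects with two charged slots according to whether these two slots have equal or opposite signs. Apply Lemma 12 to each kind, with $N=2^j$ and $T=2^{2h}$, taking one slot as the left endpoint and the other as the right. Freeze the objects that stay uncolored.
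4. In each level-$j^*$ cell, sort the objects with one charged slot by that slot. Merge them in consecutive pairs, signed so that the two charged slots cancel. Freeze an unpaired object.
5. Run $(h/2,j)$ and then $(h/2,j-h/2)$ on the unfrozen objects. Afterwards undo this phase's merging, closing and freezing for all uncolored objects, and remove its functionals from the list.

A merged object has at most two open slots, which justifies step 1. Object sizes at most double per class, so they never exceed $L$.

In a leaf phase $(h_0,j)$ with $j^*>0$, all open slots lie in $Y_{h_0,j}$. Charge them as in step 2. Then apply the partial colorings described below until at most $2^{j-h_0}/L^2$ objects remain, reopen their slots, and remove the tests. On reaching the leaf with $j=30h_0$, stop the whole recursion.

*Counting.* We claim that phase $(h,j)$ receives at most $2^j$ triples. Given this for a phase and its ancestors, the list has $O(\lambda2^{j^*})$ entries, so Lemma 12 applies. Steps 1, 3 and 4 then freeze at most $2^{j-h}/L$ triples.

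By induction on the class, a completed phase returns at most $(1+\log_2(h/h_0))2^{j-h}/L\le2^{j-h}$ triples. This proves the claim for the next phase.

*Leaf phases.* Suppose $m>2^{j-h_0}/L^2$ objects remain. In each level-$j^*$ cell, cut their charged slots into consecutive groups of $1000$ and one smaller group. For a full coloring of the objects, record the group sums, and record the listed functionals to precision $2^{-3L}$.

There are at most $2001^{3m/1000}\cdot2^{O(\lambda L2^{j^*})}\le2^{m/10}$ possible records. So $2^{0.9m}$ colorings share a record, and two of them differ on at least $m/4$ objects. Half their difference respects the list, has zero group sums, and changes $g_{h_0,j}$ by at most $1000$. Hence $O(\lambda)$ rounds suffice.

*Errors.* Every slot of a colored triple was closed in step 1 or charged, by exactly one of the phases running when the triple was colored. The slots from step 1 of a phase contribute norm at most $2^{30h}|H_{h/2,j^*}|$, which is negligible.

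The colors of the slots charged to $(h,j)$ sum to zero in every level-$j^*$ cell. So $g_{h,j}$ is supported on $Y_{h,j}$, and its variation is at most $3\cdot2^j$. For $h>h_0$, it is a function bounded by $O(1)$ plus one of negligible norm, by Lemma 12 and the disjointness of the pairs in step 4. For $h=h_0$, it is bounded by $O(\lambda)$. Its tests are respected by each of the $O(L\lambda)$ partial colorings made during the phase. Thus $g_{h,j}$ is admissible.

When the recursion stops, all running phases have $j^*\le0$. What remains is an even number of single triples, at most $2^{30h_0}$ of them. Give them weight $1/2$, apply Lemma 5 at level $0$, and round the last $O(1)$ entries while preserving their sum. This colors them with error $O(\lambda)$. ∎

### 6.3 Proof of the main theorem

*Proof of Theorem 3.* If the total weight is odd, remove weight $1$ and add one triple of the support at the end. This costs $O(1)$. Now halve $x$. We will round the halved vector and then double the result.

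Apply Lemma 5 at level $0$ to $Lx$, and round the last $O(1)$ entries while preserving their sum. This makes $x$ a multiple of $1/L$ at cost $O(1)$. Set its integral part aside. The assumptions of Section 5 now hold, so we can define all families and territories.

Create the helpers in decreasing order of $j$. When $\mathcal F_{h',j}$ is rounded, the tests of all phases $(h,j)$ are already determined. The rounding error is bounded by $O(\lambda)$ and has variation $O(L^{12}2^j)$. It is supported on level-$j$ cells where $d_{h'}\ge j$, so it vanishes on the territories of the proper ancestors of $(h',j)$.

If $j>30h_0$, this error is therefore the sum of its restrictions to the territories $Y_{h,j}$ with $h\le h'$. As the functionals in Lemma 5, take the tests of these restrictions. There are fewer than $2^j$ of them. Each phase receives at most $\lambda$ such restrictions, so their sum is admissible. The $O(1)$ families with $j\le30h_0$ cost $O(\lambda)$ in total.

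The weight outside the helpers is nonnegative and supported on $X$. Round it to multiples of $1/L$ as above. For $k=\lambda,\dots,1$, apply Lemma 13 to the triples whose weight is an odd multiple of $2^{-k}$, and add $2^{-k}\chi$. Their number is even because the total weight is integral. The result is integral and nonnegative.

After doubling, we have an integral solution that contains two copies of every helper. Its error is a function of norm $O(\lambda)$ plus one admissible function for each phase with $j^*>0$. Apply Lemma 10 to each of the at most $\lambda$ classes $h>h_0$, and apply Lemma 11 to the class $h_0$. These repairs use disjoint helpers. The remaining error is
$$O(\lambda)+\lambda\cdot O(\lambda^2)+O(\lambda^3)=O((\log\log n)^3).\qquad∎$$

## 7 Remarks

We do not know how to find the assignment in polynomial time. The main obstacle is the pigeonhole argument in Section 6, which satisfies the crowded constraints exactly with colors in $\{0,\pm1\}$.

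We also know of no unbounded lower bound on the total overflow. It may be that $\lceil OPT_f\rceil$ bins and overflow $O(1)$ always suffice. In that case the disproved constant-gap conjecture would remain true in terms of volume.

Bounding the number of extra bins would require controlling the profile pointwise rather than in $L^1$. Lemma 7 has no pointwise analogue, and our rounding allows large errors on the crowded cells. The exact order of that gap is not settled here.

## References

- [Bec81] J. Beck. Roth's estimate of the discrepancy of integer sequences is nearly sharp. *Combinatorica* 1, 1981.
- [BF81] J. Beck, T. Fiala. "Integer-making" theorems. *Discrete Appl. Math.* 3, 1981.
- [CGP+18] T. Chu, Y. Gao, R. Peng, S. Sachdeva, S. Sawlani, J. Wang. Graph sparsification, spectral sketches, and faster resistance computation, via short cycle decompositions. FOCS 2018.
- [CL06] E. G. Coffman, G. S. Lueker. Approximation algorithms for extensible bin packing. *J. Scheduling* 9, 2006.
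- [DKST98] P. Dell'Olmo, H. Kellerer, M. G. Speranza, Zs. Tuza. A 13/12 approximation algorithm for bin packing with extendable bins. *Inform. Process. Lett.* 65, 1998.
- [Dor26] I. Doron-Arad. Additive $\Omega(\log^*OPT)$ gap for bin packing with three items per bin. arXiv:2611.09447.
- [EPR13] F. Eisenbrand, D. Pálvölgyi, T. Rothvoß. Bin packing via discrepancy of permutations. *ACM Trans. Algorithms* 9, 2013.
- [FL81] W. Fernandez de la Vega, G. S. Lueker. Bin packing can be solved within $1+\varepsilon$ in linear time. *Combinatorica* 1, 1981.
- [Fra18] C. Franks. A simplified disproof of Beck's three permutations conjecture and an application to root-mean-squared discrepancy. arXiv:1811.01102.
- [GG61] P. C. Gilmore, R. E. Gomory. A linear programming approach to the cutting-stock problem. *Oper. Res.* 9, 1961.
- [Gra14] L. Grafakos. *Classical Fourier Analysis*, 3rd ed. Springer, 2014.
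- [HR17] R. Hoberg, T. Rothvoß. A logarithmic additive integrality gap for bin packing. SODA 2017.
- [KK82] N. Karmarkar, R. M. Karp. An efficient approximation scheme for the one-dimensional bin-packing problem. FOCS 1982.
- [KVV04] R. Kannan, S. Vempala, A. Vetta. On clusterings: good, bad and spectral. *J. ACM* 51, 2004.
- [LSV86] L. Lovász, J. Spencer, K. Vesztergombi. Discrepancy of set-systems and matrices. *European J. Combin.* 7, 1986.
- [OAI26] OpenAI. Additive hardness and unbounded configuration gaps in bin packing. Preprint, github.com/openai/math, 2026.
- [Rot13] T. Rothvoß. Approximating bin packing within $O(\log OPT\cdot\log\log OPT)$ bins. FOCS 2013.
- [RRS06] V. Rödl, A. Ruciński, E. Szemerédi. A Dirac-type theorem for 3-uniform hypergraphs. *Combin. Probab. Comput.* 15, 2006.
- [Spe87] J. Spencer. *Ten Lectures on the Probabilistic Method*. SIAM, 1987.
- [ST97] G. Scheithauer, J. Terno. Theoretical investigations on the modified integer round-up property for the one-dimensional cutting stock problem. *Oper. Res. Lett.* 20, 1997.
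- [Val99] J. M. Valério de Carvalho. Exact solution of bin-packing problems using column generation and branch-and-bound. *Ann. Oper. Res.* 86, 1999.
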